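\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\Mel}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of logarithmic stability in the inverse Steklov problem on warped balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the stability theorems of Daud\'e, Kamran and Nicoleau for the
recovery of the warping function of a deformed ball from its Steklov spectrum. One argument covers the
regular and the singular metrics. It needs no flatness assumption at the origin, and it yields a larger
logarithmic exponent. The key point is a first order inequality in which the difference of the two warping
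functions appears on both sides, so that their higher derivatives enter only through one interpolation
inequality.
\end{abstract}

\tableofcontents

\section{The model and statement of the results}

Let $d\geq 3$ and fix a smooth Riemannian metric $g_S$ on $S^{d-1}$. We study the warped products
\begin{equation}\label{Metric}
 M=(0,1]\times S^{d-1},\qquad g=c^4(r)\,[dr^2+r^2g_S].
\end{equation}
Given an integer $m\geq2$ and $A>0$, the admissible warping functions are those in
\[
 \mathcal{C}_m(A)=\{c\in C^m([0,1]) \ :\ c>0,\ \ \|c\|_{C^m}+\|1/c\|_{C^m}\leq A\}.
\]
The metric $g$ may be singular at $r=0$. It can be regular only if $g_S$ is the round metric $d\Omega^2$.

The Dirichlet-to-Neumann (DN) map sends a function on $\partial M=\{1\}\times S^{d-1}$ to the outer normal
derivative of its harmonic extension. In the singular case, this extension is defined by separation of
variables as in \cite{DKN}, (see Section \ref{S2}). The eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\dots$
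of the DN map, repeated according to multiplicity, form the Steklov spectrum. Objects attached to a second
warping function $\tilde c$, with the same $g_S$, carry a tilde. We assume that
\begin{equation}\label{Error}
 \sup_{k\geq0}|\sigma_k-\tilde\sigma_k|\leq\e,\qquad 0<\e\leq e^{-1}.
\end{equation}
Throughout, $C$ denotes positive constants depending only on $A$ and on the fixed data $d$, $m$, $g_S$.

Our first result includes all the regular metrics:

\begin{thm}\label{Round}
Let $g_S=d\Omega^2$ and let $c,\tilde c\in\mathcal{C}_m(A)$ satisfy (\ref{Error}). Then
\[
 \|c-\tilde c\|_{L^\infty(0,1)}\leq C\left(\frac{1}{\log(1/\e)}\right)^{m-\frac32}.
\]
\end{thm}

For a general transversal metric, only the exponent changes:

\begin{thm}\label{General}
For every $g_S$, there is $\theta\in(0,1)$, depending only on $g_S$, such that if
$c,\tilde c\in\mathcal{C}_m(A)$ satisfy (\ref{Error}), then
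\[
 \|c-\tilde c\|_{L^\infty(0,1)}\leq C\left(\frac{1}{\log(1/\e)}\right)^{(m-\frac32)\theta}.
\]
\end{thm}

Taking $m=2$ and letting $\e\to0$, we obtain:

\begin{coro}\label{Unique}
For a fixed $g_S$, two positive $C^2$ warping functions with the same Steklov spectrum are equal.
\end{coro}

These statements contain the main stability results of Daud\'e, Kamran and Nicoleau
(\cite{DKN}, Theorems 1.5 and 1.6). There it is assumed in addition that $m\geq3$ and that
$c'(0)=\dots=c^{(p-1)}(0)=0$ for some $2\leq p\leq m-1$, and the exponents are $p-1$ and $(p-1)\theta$.
Since $m-\frac32>p-1$, both theorems follow from ours. That the condition $c'(0)=0$ could be relaxed was
anticipated in Remark 1.7 of that paper, and Corollary \ref{Unique} is its Theorem 1.3. We do not revisit the
complete spectral asymptotics or the local uniqueness theorem which are also proved there.

The proof in \cite{DKN} uses Weyl-Titchmarsh asymptotics, Marchenko's kernels with estimates on their higher
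derivatives, M\"untz-Jackson theorems of higher order, bounds on the coefficients of the M\"untz-Legendre
polynomials and, in the singular case, the Weyl law with sharp remainder. Transformation operators and moment
problems are also the basis of the later stability results for hollow spheres \cite{Gen} and for
Painlev\'e-Liouville manifolds \cite{DKN26}. For radial potentials, Daud\'e, Maci\`a, Mero\~no and Nicoleau
\cite{DMMN} use Simon's $A$-amplitude to split the inverse problem into a moment problem and a H\"older stable
nonlinear step.

We use none of these results. Setting $v=(d-2)\,r\,(\log (c/\tilde c))'$, we prove directly that
\begin{equation}\label{Key}
 \|v\|_{L^2(0,1)}\leq C n^{-\theta}\,\|v'\|_{L^2(0,1)}+C^n\e,\qquad \forall n\geq1,
\end{equation}
with $\theta=1$ in the round case. This involves only two derivatives of $c$ and $\tilde c$. The
simplification comes from keeping $\|v'\|_{L^2}$ on the right, instead of replacing it with an a priori bound.
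This term can then be absorbed by interpolation, as is customary in elliptic estimates, and no higher order
analysis of the differential equation is needed. Beyond elementary analysis, we only quote the theorems of
Plancherel and Paley-Wiener and the inequalities of Hardy and Gagliardo-Nirenberg.

Several ingredients of the proof of (\ref{Key}) are borrowed. The Wronskian identity and the idea of inverting
a Volterra operator are taken from \cite{DKN}, which follows Horv\'ath on the latter point, (see also
\cite{HK}). Obtaining triangular kernels from the Paley-Wiener theorem is classical in scattering theory
\cite{DT}. Proposition \ref{Sampling} is a dual form, with noisy data, of Newman's approach to the
M\"untz-Jackson theorem through Blaschke products \cite{New1,New2}. Interpolation by finite Blaschke products
is likewise a known tool for stability in Hardy spaces, (see \cite{TT} and the references therein).

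The paper has two further sections. In Section \ref{S2}, we express the Steklov eigenvalues through the
solution of a radial equation. In Section \ref{S3}, we establish (\ref{Key}) and deduce both theorems.

\section{The Steklov spectrum}\label{S2}

For $c\in\mathcal{C}_m(A)$, we set
\[
 \beta(r)=(d-2)\,\frac{r\,c'(r)}{c(r)},\qquad U=\beta'+\frac{\beta\,(\beta+d-2)}{r}.
\]
Then $\|\beta\|_{C^{m-1}}\leq C$ and $|\beta(r)|\leq Cr$, while $U$ is continuous on $[0,1]$ with $|U|\leq C$.
For functions of $(r,z)$, a prime denotes the derivative in $r$.

\begin{lemma}\label{Solution}
For $\Re z>-1$, the equation
\begin{equation}\label{ODE}
 ry''+(z+1)y'=Uy,\qquad 0<r\leq1,
\end{equation}
has a solution $y(\cdot,z)\in C^1([0,1])$ with $y(0,z)=1$, which is real for real $z$. The functions $y$, $y'$
are holomorphic in $z$, we have $y'(1,z)\to0$ as $z\to+\infty$, and
\begin{equation}\label{Bounds}
 |y'(r,z)|\leq C,\qquad |y(r,z)-1|\leq\frac{Cr}{1+|z|},\qquad \text{for } \Re z\geq-\tfrac12 .
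\end{equation}
\end{lemma}

\begin{proof}
We solve
\[
 y(r)=1+\int_0^r\!\!\int_0^1t^z\,U(st)\,y(st)\,dt\,ds
\]
by iteration. The $j$-th term of the resulting series is bounded by
$\frac1{j!}\big(\frac{r\|U\|_\infty}{1+\Re z}\big)^j$. Hence $y$ is holomorphic in $\Re z>-1$, and $|y|\leq C$
for $\Re z\geq-\frac12$. Moreover,
\[
 y'(r)=\int_0^1t^z\,U(rt)\,y(rt)\,dt=r^{-z-1}\int_0^rt^z\,U(t)\,y(t)\,dt.
\]
This gives (\ref{ODE}), the limit of $y'(1,z)$, and the bounds $|y'|\leq C$, $|y-1|\leq Cr$ for
$\Re z\geq-\frac12$. Finally, integrating (\ref{ODE}) yields $z(y-1)=\int_0^rUy\,dt-ry'$, so that
$|z|\,|y-1|\leq Cr$ as well.
\end{proof}

Let $0=\mu_0<\mu_1\leq\dots$ be the eigenvalues of $-\Delta_{g_S}$, and $(Y_k)$ a corresponding orthonormal
basis of eigenfunctions. We define $\ell_k\geq0$ and $z_k$ by
\[
 \ell_k(\ell_k+d-2)=\mu_k,\qquad z_k=2\ell_k+d-2=\sqrt{4\mu_k+(d-2)^2}.
\]
In particular, $z_0=d-2\geq1$. With $w=r^{d-1}c^{2d-4}$, the function $u(r)Y_k$ is harmonic if and only if
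\begin{equation}\label{Radial}
 (wu')'=\mu_k\,r^{-2}w\,u.
\end{equation}
The harmonic extension is built from the solutions with $\int_0^1|u|^2r^{d-3}dr<\infty$. This is the condition
of \cite{DKN} written in the variable $r$. As the next proof shows, it selects the bounded solutions, so that it
gives the usual extension when $g$ is regular.

\begin{lemma}\label{Spectrum}
For all $k\geq0$, we have $y(1,z_k)>0$ and
\begin{equation}\label{Sigma}
 c^2(1)\,\sigma_k=\ell_k-\beta(1)+\frac{y'(1,z_k)}{y(1,z_k)}.
\end{equation}
Moreover, $ry'(r,z_0)=\beta(r)\,y(r,z_0)$.
\end{lemma}

\begin{proof}
By (\ref{ODE}), the bounded function $u_k=r^{\ell_k}c^{2-d}\,y(r,z_k)$ solves (\ref{Radial}). It is positive for
small $r>0$, and $wu_k'=O(r^{d-2})$ tends to $0$ with $r$. Thus
\[
 wu_k'(r)=\mu_k\int_0^rt^{-2}wu_k\,dt.
\]
It follows that $u_k$ is positive and nondecreasing on $(0,1]$. It also follows that $u_0$ is constant, which is
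the last assertion. The second solution $u_k(r)\int_r^1(wu_k^2)^{-1}dt$ is comparable to $r^{-\ell_k-d+2}$ near
$0$, and is therefore excluded. So the DN map multiplies $Y_k$ by $c^{-2}(1)\,u_k'(1)/u_k(1)$. These numbers
are nondecreasing in $k$, since
\[
 w(1)\,(u_{k+1}'u_k-u_{k+1}u_k')(1)=(\mu_{k+1}-\mu_k)\int_0^1r^{-2}w\,u_ku_{k+1}\,dr\geq0 .
\]
Hence the $k$-th of them is $\sigma_k$, which is (\ref{Sigma}).
\end{proof}

\section{Proof of Theorems \ref{Round} and \ref{General}}\label{S3}

We write $\|\cdot\|$ for the norm of $L^2(0,1)$, and we set
\[
 [H]_s^2=\frac1{2\pi}\int_{-\infty}^{\infty}|H(s+i\tau)|^2\,d\tau,\qquad
 \Mel h(z)=\int_0^1h(t)\,t^{z-1}\,dt .
\]
After the substitution $t=e^{-x}$, the theorems of Plancherel and Paley-Wiener (\cite{Ru}, Theorems 9.13 and
19.2) read as follows. For $h\in L^2(0,1)$,
\begin{equation}\label{Plancherel}
 [\Mel h]_s=\|t^{s-\frac12}h\|,\qquad s\geq\tfrac12,
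\end{equation}
where $\Mel h$ is taken in the $L^2$ sense when $s=\frac12$. Conversely, if $H$ is holomorphic near
$\{\Re z\geq\frac12\}$ and $\sup_{s\geq1/2}[H]_s<\infty$, then $H=\Mel h$ for some $h\in L^2(0,1)$.

Let $\mathcal H$ be the space of holomorphic functions $H$ on $\{\Re z>-1\}$ such that
$\sup_{s\geq-1/2}[H]_s<\infty$. Applying the two theorems to $H(z-1)$, we get
\begin{equation}\label{Monotone}
 [H]_{1/2}\leq[H]_{-1/2},\qquad \forall H\in\mathcal H.
\end{equation}

\subsection{Estimates for a Wronskian}

From now on, $c,\tilde c\in\mathcal{C}_m(A)$ satisfy (\ref{Error}). We set $v=\beta-\tilde\beta$ and
$P=y\tilde y$. Note that $v(0)=0$, that $P$ obeys the same bounds (\ref{Bounds}) as $y$, and that
\begin{equation}\label{Difference}
 U-\tilde U=v'+(z_0+\beta+\tilde\beta)\,\frac vr .
\end{equation}
By (\ref{ODE}), the derivative of $r^{z+1}(y'\tilde y-y\tilde y')$ is $r^z(U-\tilde U)P$. Therefore
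\begin{equation}\label{Wronskian}
 W(z):=(y'\tilde y-y\tilde y')(1,z)=\int_0^1r^z\,(U-\tilde U)(r)\,P(r,z)\,dr,\qquad \Re z>-1.
\end{equation}
We first show that $W$ is small at the points $z_k$.

\begin{lemma}\label{Data}
We have $c(1)=\tilde c(1)$, $|v(1)|\leq C\e$, and $|W(z_k)|\leq C\e$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Lemmas \ref{Solution} and \ref{Spectrum} give $\sigma_k=c^{-2}(1)(\ell_k-\beta(1))+o(1)$ as $k\to\infty$. Since
$\ell_k\to\infty$, (\ref{Error}) forces $c(1)=\tilde c(1)$, and then $|v(1)|\leq c^2(1)\e$. Finally, by
(\ref{Sigma}),
\[
 W(z_k)=P(1,z_k)\,\big(c^2(1)(\sigma_k-\tilde\sigma_k)+v(1)\big).\qedhere
\]
\end{proof}

Next, we bound $W$ from above on the line $\Re z=-\frac12$.

\begin{lemma}\label{Upper}
We have $W\in\mathcal H$ and $[W]_{-1/2}\leq C\|v'\|$.
\end{lemma}

\begin{proof}
Since $v(0)=0$, Hardy's inequality $\|v/r\|\leq2\|v'\|$ and (\ref{Difference}) give
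$\|U-\tilde U\|\leq C\|v'\|$. Writing $P=1+(P-1)$ in (\ref{Wronskian}), we obtain
\[
 |W(z)-\Mel(U-\tilde U)(z+1)|\leq\frac{C\|v'\|}{1+|z|},\qquad \Re z\geq-\tfrac12 .
\]
By (\ref{Plancherel}), $[W]_s\leq C\|v'\|$ for all $s\geq-\frac12$.
\end{proof}

On the line $\Re z=\frac12$, we have a bound from below, with one derivative less.

\begin{prop}\label{Lower}
We have $\|v\|\leq C\,[W/(z-z_0)]_{1/2}+C\,|v(1)|$.
\end{prop}

\begin{proof}
We insert (\ref{Difference}) in (\ref{Wronskian}) and integrate the term containing $v'$ by parts. For
$\Re z=\frac12$, this gives
\begin{equation}\label{Parts}
 G(z):=\frac{v(1)P(1,z)-W(z)}{z-z_0}=\int_0^1v(r)\,r^{z-1}\,\big(1+R(r,z)\big)\,dr,
\end{equation}
where
\[
 R=P-1+\frac{rP'-(\beta+\tilde\beta)P}{z-z_0}.
\]
The last numerator is bounded by $Cr$ for $\Re z\geq-\frac12$, and it vanishes at $z=z_0$ by Lemma
\ref{Spectrum}. So $R$ is holomorphic in $z$. Using the maximum principle in the disc $|z-z_0|\leq1$, we get
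$|R(r,z)|\leq Cr/(1+|z|)$ on the whole half-plane $\Re z\geq-\frac12$.

By the Paley-Wiener theorem, $R(r,\cdot)=\Mel p_r$ with $\|p_r\|\leq Cr$. Set $k_r(t)=r^{-1}p_r(t/r)$ for $t<r$,
and $k_r(t)=0$ for $t\geq r$. Then
\[
 \Mel k_r(z)=r^{z-1}R(r,z),\qquad \|k_r\|=r^{-\frac12}\|p_r\|\leq C_0,
\]
where $C_0$ is a constant of the same type as $C$. The map $r\mapsto k_r\in L^2(0,1)$ is continuous on $(0,1]$,
by (\ref{Plancherel}) and dominated convergence. Thus (\ref{Parts}) says that
\[
 G=\Mel h,\qquad h=v+\int_0^1v(r)\,k_r\,dr .
\]

Let $N(t)=\|v\|_{L^2(t,1)}$ and fix an integer $J\geq4C_0^2$. Since $k_r$ vanishes on $(t,1)$ when $r\leq t$, the
Cauchy-Schwarz inequality gives, for $0\leq t\leq1-\frac1J$,
\[
 N(t)\leq\|h\|+C_0\int_t^1|v(r)|\,dr\leq\|h\|+\tfrac12N(t)+C_0\,N(t+\tfrac1J).
\]
Starting from $N(1)=0$, we reach $\|v\|=N(0)\leq C\|h\|=C[G]_{1/2}$ in $J$ steps. The result follows, because
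$[P(1,z)/(z-z_0)]_{1/2}\leq C$.
\end{proof}

\subsection{A Blaschke product}

The next proposition connects the three preceding estimates. It concerns real sequences $(\zeta_j)_{j\geq0}$
such that, for some $L\geq1$,
\begin{equation}\label{Gaps}
 \zeta_0=z_0,\qquad 2\leq\zeta_{j+1}-\zeta_j\leq2L,\quad\forall j\geq0.
\end{equation}

\begin{prop}\label{Sampling}
Assume (\ref{Gaps}) and set $\theta=L^{-2}$. For all $F\in\mathcal H$ and $n\geq1$,
\[
 [F/(z-z_0)]_{1/2}\leq2n^{-\theta}\,[F]_{-1/2}+C^n\max_{0\leq j<n}|F(\zeta_j)|,
\]
where $C$ depends only on $d$ and $L$.
\end{prop}

\begin{proof}
Denote the maximum by $\eta$, and set
\[
 B(z)=\prod_{j=0}^{n-1}\frac{z-\zeta_j}{z+\zeta_j+1},\qquad
 S(z)=\sum_{j=0}^{n-1}\frac{F(\zeta_j)}{B'(\zeta_j)\,(z-\zeta_j)}.
\]
By (\ref{Gaps}),
\[
 \frac1{|B'(\zeta_j)|}=\frac{\prod_{i}(\zeta_j+\zeta_i+1)}{\prod_{i\neq j}|\zeta_j-\zeta_i|}
 \leq\frac{(Cn)^n}{2^{n-1}\,j!\,(n-1-j)!}\leq\frac{(Cn)^n}{(n-1)!}\leq C^n .
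\]
As $\zeta_j\geq1$, we have $[1/(z-\zeta_j)]_{\pm1/2}\leq1$, whence $[S]_{\pm1/2}\leq C^n\eta$. The function
$F/B-S$ has only removable singularities in $\Re z>-1$. It belongs to $\mathcal H$, since $B\to1$ and
$S=O(1/|z|)$ at infinity. We apply (\ref{Monotone}) to it. Since $|B|=1$ on $\Re z=-\frac12$, we find
\[
 [F/B]_{1/2}\leq[F]_{-1/2}+C^n\eta .
\]

It remains to check that $|B(z)|\leq2n^{-\theta}|z-z_0|$ on $\Re z=\frac12$. For such $z$, set
$a_j=(4\zeta_j+2)/|z-\zeta_j|^2$. By (\ref{Gaps}) and Bernoulli's inequality,
\[
 \left|\frac{z-\zeta_{j+1}}{z-\zeta_j}\right|^2
 \leq1+\frac{4L(\zeta_j-\frac12)+4L^2}{|z-\zeta_j|^2}
 \leq1+L^2a_j\leq(1+a_j)^{L^2}
 =\left|\frac{z+\zeta_j+1}{z-\zeta_j}\right|^{2L^2}.
\]
The product over $j$ of the left-hand sides telescopes, so that
$|B(z)|\leq|z-z_0|^\theta\,|z-\zeta_n|^{-\theta}$. We conclude using $|z-z_0|\geq\frac12$ and
$|z-\zeta_n|\geq n$.
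\end{proof}

\subsection{The regular and the singular cases}

We now extract from $(z_k)$ a subsequence $(\zeta_j)$ satisfying (\ref{Gaps}). This is the only step in which the
two theorems differ.

If $g_S=d\Omega^2$, the $\ell_k$ run through all the nonnegative integers. We take $\zeta_j=2j+d-2$, so that
$L=1$ and $\theta=1$.

For a general $g_S$, we use a standard quasimode. Let $\varphi$ be the distance to a point of $(S^{d-1},g_S)$, and
let $\chi\not\equiv0$ be a smooth function supported in a small punctured ball around this point, where $\varphi$
is smooth and $|\nabla\varphi|=1$. Then
\[
 (\Delta_{g_S}+\lambda^2)(\chi e^{i\lambda\varphi})
 =e^{i\lambda\varphi}\big(\Delta_{g_S}\chi+2i\lambda\langle\nabla\varphi,\nabla\chi\rangle
 +i\lambda\chi\Delta_{g_S}\varphi\big)
\]
has $L^2$ norm $O(\lambda)$ for $\lambda\geq1$. Expanding $\chi e^{i\lambda\varphi}$ in the basis $(Y_k)$, we see
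that $\min_k|\mu_k-\lambda^2|=O(\lambda)$, and so $\min_k|\sqrt{\mu_k}-\lambda|=O(1)$. Since
$|z_k-2\sqrt{\mu_k}|\leq d-2$, the gaps $z_{k+1}-z_k$ are bounded by some $D>0$ depending only on $g_S$. We start
from $\zeta_0=z_0$ and let $\zeta_{j+1}$ be the smallest $z_k\geq\zeta_j+2$. Then (\ref{Gaps}) holds with
$L=1+D/2$, and $\theta=L^{-2}\in(0,1)$.

\subsection{Stability estimates for the warping functions}

We apply Proposition \ref{Lower}, and then Proposition \ref{Sampling} with $F=W$. Thanks to Lemmas \ref{Data} and
\ref{Upper}, we obtain (\ref{Key}), that is
\[
 \|v\|\leq Cn^{-\theta}\|v'\|+C_1^n\,\e,\qquad\forall n\geq1,
\]
with a constant $C_1\geq2$ of the same type as $C$. Let us choose
\[
 n=\left\lceil\frac{\log(1/\e)}{2\log C_1}\right\rceil,\qquad
 \delta=\big(\log(1/\e)\big)^{-\theta}\in(0,1].
\]
Then $n^{-\theta}\leq C\delta$ and $C_1^n\e\leq C_1\sqrt\e\leq C\delta^{m-1}$.

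The Gagliardo-Nirenberg inequality (\cite{AF}, Theorem 5.2) states that
$\|f'\|\leq K_j\|f\|^{1-1/j}\|f\|_{H^j}^{1/j}$ for $f\in H^j(0,1)$ and $j\geq1$, with $K_j$ depending only on $j$.
Since $\|v\|_{H^{m-1}}\leq C$, it gives $\|v'\|\leq C\|v\|^{\frac{m-2}{m-1}}$. Hence
\[
 \|v\|\leq C\delta\,\|v\|^{\frac{m-2}{m-1}}+C\delta^{m-1}.
\]
One of the two terms on the right is at least $\frac12\|v\|$. In either case,
\[
 \|v\|\leq C\delta^{m-1},\qquad\text{and therefore}\qquad\|v'\|\leq C\delta^{m-2}.
\]

Finally, recall that $v/r=(d-2)(\log(c/\tilde c))'$ and $c(1)=\tilde c(1)$. We use $|v(r)|\leq\sqrt r\,\|v'\|$ on
$(0,\delta)$ and the Cauchy-Schwarz inequality on $(\delta,1)$ to get
\[
 \|\log(c/\tilde c)\|_{L^\infty(0,1)}\leq\int_0^1\frac{|v(r)|}{r}\,dr
 \leq2\delta^{\frac12}\|v'\|+\delta^{-\frac12}\|v\|\leq C\delta^{m-\frac32}.
\]
As $|c-\tilde c|\leq A\,|\log(c/\tilde c)|$, Theorems \ref{Round} and \ref{General} are proved. \qed

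\begin{thebibliography}{99}

\bibitem{AF} Adams R.A., Fournier J.J.F., \emph{Sobolev Spaces}, second edition, Academic Press, (2003).

\bibitem{DKN} Daud\'e T., Kamran N., Nicoleau F., \emph{Stability in the inverse Steklov problem on warped
product Riemannian manifolds}, arXiv:1812.07235, (2018).

\bibitem{DKN26} Daud\'e T., Kamran N., Nicoleau F., \emph{Stability in the anisotropic Calder\'on problem for
Painlev\'e-Liouville Riemannian manifolds}, arXiv:2602.13703, (2026).

\bibitem{DMMN} Daud\'e T., Maci\`a F., Mero\~no C., Nicoleau F., \emph{Stable factorization of the Calder\'on
problem via the Born approximation}, arXiv:2402.06321, (2024).

\bibitem{DT} Deift P., Trubowitz E., \emph{Inverse scattering on the line}, Comm. Pure Appl. Math.
\textbf{32}, (1979), 121--251.

\bibitem{Gen} Gendron G., \emph{Stability estimates for an inverse Steklov problem in a class of hollow
spheres}, arXiv:2005.14091, (2020).

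\bibitem{HK} Horv\'ath M., Kiss M., \emph{On the stability of inverse scattering with fixed energy}, Inverse
Problems \textbf{25}, (2009), 015011.

\bibitem{New1} Newman D.J., \emph{A M\"untz-Jackson theorem}, Amer. J. Math. \textbf{87}, (1965), 940--944.

\bibitem{New2} Newman D.J., \emph{A general M\"untz-Jackson theorem}, Amer. J. Math. \textbf{96}, (1974),
340--345.

\bibitem{Ru} Rudin W., \emph{Real and Complex Analysis}, third edition, McGraw-Hill, (1987).

\bibitem{TT} Trong D.D., Truong T.T., \emph{Nearly-optimal estimates for the stability problem in Hardy
spaces}, arXiv:0812.0075, (2008).

\end{thebibliography}

\end{document}
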